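# A trichotomy for integral friezes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morier-Genoud proved that there are infinitely many closed integral 2-friezes of each width $m\ge5$, by constructing unitary ones, and asked how many non-unitary ones exist. We show that the answer changes sharply between widths 5 and 6. In width 5 the friezes form finitely many orbits under cluster automorphisms, and the number with entries at most $H$ has order $(\log H)^2$. In every width $m\ge6$ this number grows like a power of $H$, almost all friezes are non-unitary, and friezes cannot be reduced to bounded ones by mutation. We prove the corresponding trichotomy for all Grassmannians. We also prove that there are finitely many orbits of friezes in the affine types $\tilde E_{6,7,8}$ and the elliptic types $E^{(1,1)}_{6,7,8}$.

## 1. Introduction

Let $Q$ be a quiver without loops or 2-cycles, and let $\mathcal A(Q)$ be its coefficient-free cluster algebra. A *frieze of type $Q$* is a ring homomorphism $F:\mathcal A(Q)\to\mathbb Z$ that is positive on all cluster variables. It is *unitary* if it equals 1 on all variables of some cluster. Cluster automorphisms act on friezes by composition.

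A *$(k,n)$-frieze* is an integer $k\times n$ matrix, taken modulo $SL_k(\mathbb Z)$, whose maximal minors are all positive and whose $n$ cyclically consecutive maximal minors equal 1. These are the friezes of the cluster algebra of $\mathrm{Gr}(k,n)$ (see §2). For $k=2$ they are the Conway–Coxeter friezes. For $k=3$ they are the closed integral 2-friezes of width $m=n-4$ of [MOT, MG]. The entries of the 2-frieze are the minors $\det(v_i,v_{i+1},v_j)$ of the columns $v_i$.

Morier-Genoud [MG] asked how many integral 2-friezes of a given width exist and how many are non-unitary. She also asked whether they admit a classification like that of Conway and Coxeter [CC].

**Previous results.** Finite type is settled. There are finitely many friezes in each Dynkin type [GM, Mu]. In widths $1,2,3,4$ there are exactly 5, 51 [MOT], 868 (Cuntz and Plamondon, in [BFGST]) and 26952 (Zhang [Z]) integral 2-friezes.

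In infinite type, Gunawan and Schiffler [GS] showed that all friezes of type $\tilde A$ are unitary. Felikson and Tumarkin [FT] classified friezes on bordered surfaces, including type $\tilde D$, and found finitely many up to symmetry. De Saint Germain and Zhang [SZ] obtained a finite–affine–indefinite trichotomy in rank two.

These results do not cover any Grassmannian of infinite type. There, infinitely many unitary friezes [MG] and examples of non-unitary ones [BFGST] were known. Understanding the non-unitary ones is posed as an open problem in [Fa, Question 4.14].

**New results.** Let $N_m(H)$ be the number of closed integral 2-friezes of width $m$ with all entries at most $H$. Let $U_m(H)$ be the number of unitary ones among them. Estimates are for $H\to\infty$, and implied constants may depend on the quiver.

**Theorem 1.**

(a) The integral 2-friezes of width 5 form finitely many orbits under cluster automorphisms, and
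$$N_5(H)\asymp U_5(H)\asymp N_5(H)-U_5(H)\asymp(\log H)^2 .$$

(b) There is an absolute constant $c>0$ such that, for every $m\ge6$,
$$H^{cm}\ll N_m(H)\le H^{2m},\qquad U_m(H)\ll(\log H)^{4m^2}.$$

**Theorem 2.** Let $2\le k\le n-2$ and $\Delta=(k-2)(n-k-2)$. Let $N(H)$ count the $(k,n)$-friezes with all maximal minors at most $H$.

(i) If $\Delta<4$, there are finitely many $(k,n)$-friezes.

(ii) If $\Delta=4$, there are finitely many orbits under cluster automorphisms, and $N(H)\asymp(\log H)^2$. The unitary and the non-unitary friezes each have this order of growth.

(iii) If $\Delta>4$, then $N(H)\gg H^{\varepsilon}$ for some $\varepsilon>0$, while the unitary friezes number at most a power of $\log H$. Moreover, for every $C$ there is a frieze that takes a value greater than $C$ on some variable of every cluster.

Part (i) is the known finite-type case. Parts (ii) and (iii) are new.

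**Theorem 3.** In each of the types $\tilde D_n$, $\tilde E_6,\tilde E_7,\tilde E_8$, $E_6^{(1,1)},E_7^{(1,1)},E_8^{(1,1)}$, there are finitely many friezes up to cluster automorphisms.

Of these types, only $\tilde D_n$ is covered by [FT].

The classifications in [CC, GS, FT] share one feature: each frieze has a cluster on which its values are bounded in terms of the quiver alone. By Theorem 2, this holds for $\mathrm{Gr}(k,n)$ if and only if $\Delta\le4$. In particular, no Conway–Coxeter theorem of that form exists for 2-friezes of width at least 6. We do not list the orbits in (ii) or determine the exact exponent in (iii).

Part (iii) comes from an explicit family of friezes depending polynomially on a parameter (§4). For part (ii) we attach to a frieze a length function on rational slopes. We show that it is the absolute value of a linear function along each Farey fan, up to an error independent of the frieze. A Euclidean algorithm then gives both finiteness and the count (§§5–6). The descent is modelled on Markoff's, and the count on Zagier's count of Markoff numbers [Za].

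## 2. Preliminaries

For a cluster $\mathbf x$, write $x_ix_i'=P_i$ for the exchange relations and $\operatorname{ord}_{x_i}$ for the $x_i$-adic valuation of $\mathbb Q(\mathbf x)$. We use three known facts.

* **(F1)** Every cluster variable is a Laurent polynomial in $\mathbf x$ with nonnegative integer coefficients [FZ, LS].
* **(F2)** If $z\ne x_i$ is a cluster variable, then $\operatorname{ord}_{x_i}z\le0$ [CL].
* **(F3)** The seeds containing a given set of cluster variables are connected by mutations that preserve those variables [CL].

A *height* $h(F)$ is the maximum of $F$ on a fixed finite set of cluster variables that contains a cluster. The largest minor and the largest 2-frieze entry are both heights. Since all values of a frieze on cluster variables are at least 1, (F1) gives $\log 2h_1\asymp\log 2h_2$ for any two heights.

**Lemma 2.1.** Let $z$ be a cluster variable and $d>0$. The coefficient of $x_i^{-d}$ in $z$ is $P_i^d$ times a Laurent polynomial in the other variables with nonnegative integer coefficients.

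*Proof.* The quotient is the coefficient of $(x_i')^d$ in the expansion of $z$ in the mutated cluster. Apply (F1). ∎

The next lemma is a local form of a standard argument about upper cluster algebras.

**Lemma 2.2.** Let $R$ be a unique factorization domain and $\pi$ a prime of $R$. Let $F:\mathcal A(Q)\to\operatorname{Frac}R$ be a homomorphism that is nonzero on cluster variables. Suppose that some seed satisfies:

* all $F(x_i)$ lie in the localization $R_{(\pi)}$;
* no two vertices of $J=\{i:\pi\mid F(x_i)\}$ are adjacent;
* $F(x_i')\in R_{(\pi)}$ for all $i\in J$.

Then $F$ takes values in $R_{(\pi)}$. If such a seed exists for each $\pi$, then $F$ takes values in $R$.

*Proof.* Write a cluster variable as $\sum_{\nu\in\mathbb Z^J}c_\nu\prod_{i\in J}x_i^{\nu_i}$, where $c_\nu$ is a Laurent polynomial in the variables outside $J$. For $i\in J$, the binomial $P_i$ involves only variables outside $J$.

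Fix $\nu$ and mutate at all $i$ with $\nu_i<0$. By (F1), $c_\nu\prod_{\nu_i<0}P_i^{\nu_i}$ is an integer Laurent polynomial in the variables outside $J$, whose values are units. The $\nu$-th term is this Laurent polynomial times a monomial in the $x_i,x_i'$ with $i\in J$. So its value lies in $R_{(\pi)}$. ∎

**Grassmannians.** Let $Q_{k,n}$ have vertices $(i,j)$ with $1\le i\le k-1$ and $1\le j\le n-k-1$, and arrows
$$(i,j)\to(i+1,j),\qquad(i,j)\to(i,j+1),\qquad(i+1,j+1)\to(i,j).$$
By [Sc], the Plücker algebra is a cluster algebra. The cyclically consecutive minors are frozen, the other minors are cluster variables, and there is a seed consisting of minors with mutable part $Q_{k,n}$. For $k=3$ its cluster consists of the non-frozen minors $p_{1,2,j}$ and $p_{1,j,j+1}$.

The $(k,n)$-friezes are exactly the friezes of type $Q_{k,n}$. In one direction, a frieze gives a matrix with positive integral minors. This matrix is integral once its first $k$ columns are normalized to the identity.

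In the other direction, let $R$ be the Plücker ring over $\mathbb Z$. Modulo each prime it is a domain in which the minors are nonzero, by standard monomial theory. A cluster variable $z$ lies in $R\otimes\mathbb Q$, and by (F1) $zM\in R$ for some monomial $M$ in the minors. Hence $z\in R$, so $z$ is an integer on every integer matrix.

## 3. Unitary friezes

Suppose that $F=1$ on a cluster $\mathbf x$. Lemma 2.1 gives, for every cluster variable $z$,
$$F(z)\ge2^{-\operatorname{ord}_{x_i}z}.\tag{3.1}$$

**Proposition 3.1.** If $Q$ has $r$ vertices, there are at most $(2+\log_2H)^{r^2}$ unitary friezes of height at most $H$.

*Proof.* Let $z_1,\dots,z_r$ be a cluster in the set defining the height. Suppose that $F$ has height at most $H$ and equals 1 on $\mathbf x$. By (3.1) and (F2), the integer vector $(\operatorname{ord}_{x_i}z_j)_j$ lies in $[-\log_2H,\,1]^r$.

On subtraction-free expressions in $\mathbf x$, the valuation of a sum is the minimum of the valuations. Every cluster variable is subtraction-free in the $z_j$. So this vector determines $\operatorname{ord}_{x_i}$ on all cluster variables. By (F2) it then determines $x_i$, as the only cluster variable of positive valuation.

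There are therefore at most $(2+\log_2H)^r$ possibilities for each $x_i$, and $\mathbf x$ determines $F$. ∎

We also need one non-unitary frieze. We extend the known example of type $D_4$ (see [MG]).

**Lemma 3.2.** If $k\ge3$ and $n-k\ge3$, there is a non-unitary $(k,n)$-frieze.

*Proof.* A $2\times2$ block of $Q_{k,n}$ has type $D_4$. Mutate inside it until it is a star whose centre is a sink. Assign 3 to the centre, 2 to the three leaves, and 1 to all other vertices. Since $3\cdot3=2^3+1$ and $2\cdot2=3+1$, Lemma 2.2 shows that this defines a frieze $F$. In type $D_4$ all cluster variables are reached by mutating at sinks and sources. So mutations inside the block produce only the values 2 and 3.

Suppose that $F=1$ on a cluster $\mathbf x$. A cluster variable $z$ with $F(z)=1$ is a Laurent monomial in $\mathbf x$ by (F1). Its exponents are nonnegative by (3.1), so $z\in\mathbf x$ by (F2). Thus $\mathbf x$ contains all the variables outside the block. By (F3), its other four variables have values 2 or 3, a contradiction. ∎

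## 4. Polynomial families

Let $W$ be the quiver on four vertices with arrows
$$e\to X,\qquad X\rightrightarrows Y,\qquad Y\to a,\qquad a\to X .$$

**Lemma 4.1.** If $\Delta>4$, some quiver mutation equivalent to $Q_{k,n}$ contains $W$ as a full subquiver.

*Proof.* We first find a full subquiver consisting of a non-oriented cycle and one further vertex $e$, joined by a single arrow to one vertex $v$ of the cycle. Up to transposition, the grid contains a $3\times4$ or a $2\times6$ block.

In a $3\times4$ block, take the cycle
$$(1,1)\to(1,2)\leftarrow(2,3)\to(3,3)\leftarrow(3,2)\to(2,1)\leftarrow(1,1),$$
with $v=(2,3)$ and $e=(2,4)$.

In a $2\times6$ block, give $(i,j)$ the label $12+i-2j$. The arrows become $l\to l+1$ and $l+2\to l$. Mutation at 8 reverses the arrows at 8, removes $9\to7$, $6\to7$ and $9\to10$, and creates $10\to6$. Mutation at 6 then reverses the arrows at 6, removes $4\to5$ and $8\to10$, and creates $5\to8$ and $10\to4$. The full subquiver on $\{1,3,4,5,8,9,10,11\}$ is now the cycle
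$$3\to4\leftarrow10\to11\to9\to8\leftarrow5\to3$$
together with $3\to1$.

Next we shorten the cycle without mutating at $v$. Suppose its length is at least 4. After mutating at a sink or source if necessary, some vertex of the cycle other than $v$ has one incoming and one outgoing arrow. Mutate there and discard that vertex. The result is a shorter non-oriented cycle.

We arrive at an acyclic triangle. Mutating at its source at most twice makes $v$ the source. Mutating at the middle vertex, and at $e$ if necessary, gives $W$ with $X=v$. ∎

**Proposition 4.2.** Suppose that a quiver mutation equivalent to $Q$ contains $W$ as a full subquiver. Then there is a homomorphism $\mathcal A(Q)\to\mathbb Z[u]$ whose specializations $F_u$, for $u=0,1,2,\dots$, are pairwise distinct friezes.

*Proof.* Take a seed containing $W$. Give all its variables outside $W$ the value 1, and omit them from the notation. Mutate at $X$ and then at $Y$, obtaining variables $x,y$ with
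$$Xx=Y^2+ae,\qquad Yy=x^2+ae^2 .$$
In the resulting seed $\Sigma$, the arrows among $e,x,y,a$ are as follows, with multiplicities shown:
$$e\xrightarrow{3}x,\qquad x\xrightarrow{2}y,\qquad y\xrightarrow{2}e,\qquad y\to a,\qquad a\to x.$$

Put
$$t=180+1372u,\qquad f=t^2+t+1,\qquad g=t^2-t+1 .$$
We use the identity
$$f^3+g^3+8=2(t^2+5)fg,\tag{4.1}$$
a classical parametric solution of $x^3+y^3+z^3=nxyz$ (cf. [D]). We have $1372=4\cdot343$, $g(180)=7\cdot4603$ and $f(180)+4=343\cdot95$. Hence, in $\mathbb Z[u]$,
$$4\mid t,\qquad7\mid g,\qquad343\mid f+4 .$$
Assign the values
$$e=2g/7,\qquad x=2f,\qquad y=8,\qquad a=343 .$$
They are positive for every real $u$. We apply Lemma 2.2 with $R=\mathbb Z[u]$.

*Primes $\pi\ne2$.* Use the seed $\Sigma$. The value $y$ is a unit. The polynomial $f$ is coprime to $g=f-2t$, and also to 7, because $f\equiv3\pmod 7$. The vertices $e$ and $a$ are not adjacent. So $J$ contains no adjacent pair. The mutated values are
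$$e'=\frac{x^3+y^2}{e}=\frac{28(f^3+8)}{g},\qquad x'=\frac{ae^3+y^2}{x}=\frac{4(g^3+8)}{f},\qquad a'=\frac{x+y}{a}=\frac{2(f+4)}{343}.$$
All three lie in $R$, the first two by (4.1).

*The prime 2.* Use the seed containing $W$. In $R_{(2)}$ we have $f\equiv g\equiv1\pmod4$, and
$$Y=\frac{f^2+7g^2}{2}=4t^4-6t^3+12t^2-6t+4\equiv4\pmod8,$$
$$X=\frac{Y^2/2+49g}{f}\equiv1\pmod4 .$$
Thus $J=\{e,Y\}$, and these two vertices are not adjacent in $W$. Their valuations are 1 and 2. So the mutated values $(X+1)/e$ and $(X^2+343)/Y$ lie in $R_{(2)}$.

All cluster variables therefore take values in $\mathbb Z[u]$. The specializations are friezes, and the value of $x$ distinguishes them. ∎

Write $z(u)$ for the polynomial attached to a cluster variable $z$. The point of the next result is that it is uniform in $z$.

**Proposition 4.3.** There is a constant $K_0$ such that $z(u)\ge\sqrt u/K_0$ whenever $z(u)$ is nonconstant and $u\ge K_0^2$.

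*Proof.* Expand $z$ in the seed $\Sigma$ and substitute the constant values of all variables except $e$ and $x$. This gives $z=\sum c_{ij}e^ix^j$ with $c_{ij}\ge0$. The exchange binomials of $e$ and $x$ become $x^3+64$ and $343e^3+64$.

Put $K=407$. The $d$-th power of either binomial has coefficient sum at most $K^d$, and its two extreme coefficients are at least 1. So Lemma 2.1 gives:

$(*)$ If $i<0$, then for each $j$ there is $j_0$ such that $c_{i,j_0}$ and $c_{i,j_0+3|i|}$ are both at least $K^{-|i|}c_{ij}$. The same holds with the roles of the two indices exchanged.

Write $|(i,j)|=\max(|i|,|j|)$. The polynomials $e$ and $x$ do not vanish on the complex circle $|u|=1$. Fix $\rho\ge K^4$, independent of $z$, so large that
$$\sum_{(i,j)\ne0}\rho^{-|(i,j)|}\,|e^ix^j|<1\quad\text{on this circle.}$$
The polynomial $z(u)-c_{00}$ has a nonzero integer coefficient. By Cauchy's inequality, its modulus is at least 1 somewhere on the circle. Hence
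$$\max_{(i,j)\ne0}c_{ij}\,\rho^{|(i,j)|}\ge1 .$$
Let $(i,j)$ attain this maximum, and put $\varphi=|(i,j)|$. By maximality,
$$c_{i'j'}\ge K^{-\varphi}c_{ij}\quad\text{implies}\quad|(i',j')|\le5\varphi/4.\tag{4.2}$$

We claim that some $(i',j')$ satisfies $c_{i'j'}\ge K^{-\varphi}c_{ij}$ and $i'+j'\ge\varphi/4$. If $i+j\ge\varphi/4$, take $(i,j)$ itself. Otherwise one coordinate, say $i$, is less than $-3\varphi/4$. Take $j_0$ from $(*)$. Then $j_0\ge-5\varphi/4$ by (4.2). So $(i',j')=(i,j_0+3|i|)$ has coordinate sum $2|i|+j_0>\varphi/4$, which proves the claim.

For $u\ge1$, both $e/u^2$ and $x/u^2$ lie in a fixed interval $[1,K_1]$. Using (4.2) once more,
$$z(u)\ge c_{i'j'}e^{i'}x^{j'}\ge(K\rho)^{-\varphi}K_1^{-5\varphi/2}u^{\varphi/2}.$$
Take $K_0=K\rho K_1^{5/2}$ and use $\varphi\ge1$. ∎

**Proof of Theorem 2(iii).** Lemma 4.1 and Proposition 4.2 give distinct friezes $F_u$ whose minors are polynomials in $u$. Hence $N(H)\gg H^\varepsilon$ for some $\varepsilon>0$. Proposition 3.1 bounds the number of unitary friezes.

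Every cluster contains a variable $z$ with $z(u)$ nonconstant, because $x$ is a Laurent polynomial in that cluster. By Proposition 4.3, for large $u$ the frieze $F_u$ takes a value at least $\sqrt u/K_0$ in every cluster. ∎

**Proof of Theorem 1(b).** The entries of a 2-frieze include a cluster of $2m$ variables. This gives $N_m(H)\le H^{2m}$, and Proposition 3.1 gives the bound on $U_m$.

For the lower bound, label $Q_{3,m+4}$ by $1,\dots,2m$, with arrows $l\to l+1$ and $l+2\to l$. Choose $r=\lfloor(m+1)/7\rfloor\ge m/12$ blocks of 12 consecutive vertices, with two unused vertices between successive blocks. There are no arrows between different blocks, and mutations inside the blocks create none.

Carry out the construction above in each block, with independent parameters $u_1,\dots,u_r$, and give the unused vertices the value 1. The proof of Proposition 4.2 applies unchanged over $\mathbb Z[u_1,\dots,u_r]$. Distinct tuples of nonnegative integers give distinct friezes. The values on the initial cluster are polynomials whose degrees are bounded by an absolute constant $D$.

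We claim that if the initial cluster has values at most $M$, then all minors are $\ll M^6$. Normalize $v_1,v_2,v_3$ to be the standard basis. Write $v_j=p_{1,2,j}(\xi_j,\eta_j,1)$ for $j\ge3$, and put $\sigma_j=(\xi_{j+1}-\xi_j)/(\eta_{j+1}-\eta_j)$. Since consecutive minors equal 1,
$$|\eta_{j+1}-\eta_j|=\frac{p_{1,j,j+1}}{p_{1,2,j}\,p_{1,2,j+1}}\le M,\qquad|\sigma_j-\sigma_{j-1}|=\frac{p_{1,2,j}}{p_{1,j-1,j}\,p_{1,j,j+1}}\le M,$$
and $|\sigma_3|=1/p_{1,3,4}\le1$. So $|\eta_j|\ll M$ and $|\xi_j|\ll M^2$, which proves the claim.

Letting each $u_i$ range up to a small multiple of $H^{1/(6D)}$ gives $N_m(H)\gg H^{r/(6D)}\ge H^{m/(72D)}$. ∎

## 5. Affine and elliptic types

### 5.1. Background

Fix integers $2\le p_1\le p_2\le p_3=p$ with $\sum1/p_i\ge1$. The quiver $T(p_1,p_2,p_3)$ consists of a double arrow and three linear arms with $p_i-1$ vertices. The first vertex of each arm forms an oriented triangle with the double arrow.

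* If $\sum1/p_i>1$ (the *affine* case), this quiver is mutation equivalent to an acyclic quiver of type $\tilde D$ or $\tilde E$, and all these types occur. Allowing an empty arm gives type $\tilde A$.
* If $\sum1/p_i=1$ (the *tubular* case), the weights are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. The types are $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. The last two are the types of $\mathrm{Gr}(4,8)$ and $\mathrm{Gr}(3,9)\cong\mathrm{Gr}(6,9)$ (see [Fr]).

Let $\mathbb X$ be the weighted projective line with these weights [GL]. Its line bundles $\mathcal O(y)$ are indexed by the elements $y=\sum y_ix_i$ of the abelian group
$$\langle x_1,x_2,x_3\mid p_1x_1=p_2x_2=p_3x_3=:c\rangle .$$
The residue of $y_i$ modulo $p_i$ is well defined. The Auslander–Reiten translation $\tau$ is the twist by $\omega=c-x_1-x_2-x_3$.

For $j\in\mathbb Z/p_i$, let $S_{i,j}$ be the simple sheaf $\mathcal O((j+1)x_i)/\mathcal O(jx_i)$. Let $B_{i,j}$ be the uniserial sheaf with factors $S_{i,j+1},\dots,S_{i,j+p_i-1}$ from socle to top. We use the following known results.

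**(C1)** There is a cluster character on the cluster category of $\mathbb X$ that identifies indecomposable rigid sheaves with the cluster variables of $T(p_1,p_2,p_3)$, and tilting sheaves with its clusters. See [BG, Theorem 1.1] for the tubular case, [CK] for the affine case, and also [BKL, Pa].

**(C2)** The sheaves $\mathcal O(y)$, $\mathcal O(y+c)$ and the nonzero quotients of the three $B_{i,y_i}$ form a tilting sheaf, the standard "squid". The corresponding seed $\Sigma(y)$ has quiver $T(p_1,p_2,p_3)$. Its $i$-th arm begins with $B_{i,y_i}$ and ends with $S_{i,y_i-1}$.

Fix a frieze $F$. Let $X(y)$, $a_{i,j}$, $b_{i,j}$ be its values on $\mathcal O(y)$, $S_{i,j}$, $B_{i,j}$. Then
$$X(y+x_i)+X(y-x_i)=a_{i,y_i}X(y),\tag{5.1}$$
$$X(y+c)\,X(y-c)=X(y)^2+b_{1,y_1}b_{2,y_2}b_{3,y_3}.\tag{5.2}$$
Equation (5.1) is the multiplication formula for $\mathcal O(y)$ and $S_{i,y_i}$. Their extension space is one-dimensional, and the two middle terms are $\mathcal O(y\pm x_i)$. Equation (5.2) is an exchange relation of $\Sigma(y)$.

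The mesh relations in the $i$-th tube show that the value on a rigid uniserial sheaf is the continuant of the values on its factors. In particular, consider the recurrence
$$v_{j+1}+v_{j-1}=a_{i,j}v_j.\tag{5.3}$$
Its solution with $v_j=0$ and $v_{j+1}=1$ has $v_{j+p_i}=b_{i,j}$.

*From now on, implied constants do not depend on $F$ unless this is indicated.*

### 5.2. The multiplier

Let $s_i\in\mathbb Z$ be the trace of the monodromy of (5.3). By (5.1) and the Cayley–Hamilton theorem,
$$X(y+c)+X(y-c)=s_iX(y).$$
So $s_1=s_2=s_3=:s$. In the affine case this is the known equality of growth coefficients (see [PS]). By (5.2) and the AM–GM inequality, $s>2$, hence $s\ge3$. Define the *multiplier* $\lambda=\lambda(F)>2$ by $\lambda+\lambda^{-1}=s$.

Write $X=X^++X^-$, where $X^\pm(y+c)=\lambda^{\pm1}X^\pm(y)$. Both summands satisfy (5.1). Equation (5.2) becomes
$$(\lambda-\lambda^{-1})^2X^+(y)X^-(y)=b_{1,y_1}b_{2,y_2}b_{3,y_3}.\tag{5.4}$$
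So $X^+$ and $X^-$ have the same sign, and both are positive.

The eigenspaces of the monodromy are one-dimensional. Therefore the ratios
$$\alpha_{i,y_i}=\frac{X^+(y+x_i)}{X^+(y)},\qquad\beta_{i,y_i}=\frac{X^-(y)}{X^-(y+x_i)}$$
depend only on $i$ and $y_i \bmod p_i$, and they are determined by the numbers $a_{i,j}$. Omitting the index $i$, we have
$$a_j=\alpha_j+\alpha_{j-1}^{-1}=\beta_{j-1}+\beta_j^{-1},\qquad\prod_j\alpha_j=\prod_j\beta_j=\lambda,\qquad b_j=\frac{\lambda-\lambda^{-1}}{\alpha_j-\beta_j^{-1}}.\tag{5.5}$$
The last formula follows by writing the solution with $v_j=0$, $v_{j+1}=1$ in terms of the two eigensolutions. It shows that $\alpha_j\beta_j>1$.

Since $X^+(y-\omega)=\lambda^{-1}X^+(y)\prod_i\alpha_{i,y_i}$, equations (5.4) and (5.5) give
$$X^+(y-\omega)\,X^-(y)=(1-\lambda^{-2})\prod_{i=1}^3\Bigl(1-\frac1{\alpha_{i,y_i}\beta_{i,y_i}}\Bigr)^{-1}.\tag{5.6}$$

**Lemma 5.1.** For each $i$, we have $\lambda<\prod_ja_{i,j}\le4^{p_i}\lambda$. If all $a_{i,j}\ge3$, then all $\alpha_{i,j},\beta_{i,j}\ge2$.

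*Proof.* The lower bound follows from $a_j>\alpha_j$. We prove the upper bound $4^r\lambda$, by induction on $r$, for any $r$-periodic integer recurrence (5.3) that has a positive solution with $v_{j+r}=\lambda v_j$. Put $\alpha_j=v_{j+1}/v_j$.

Suppose that all $a_j\ge2$, which is automatic for $r=1$. Then $\alpha_{j-1}\ge1$ implies $\alpha_j\ge1$. Since $\prod\alpha_j>1$, all $\alpha_j\ge1$. Hence $a_j\le\alpha_j+1\le2\alpha_j$, which gives the bound. This also proves the last assertion of the lemma for $\alpha$, and the case of $\beta$ is symmetric.

Suppose that $a_j=1$ for some $j$. Delete the terms of the solution with index congruent to $j$ modulo $r$. What remains is a positive solution of an $(r-1)$-periodic recurrence with the same multiplier. The two neighbouring coefficients each drop by 1; if $r=2$, the remaining coefficient drops by 2. The new coefficients are positive integers, so the product has dropped by a factor of at most 4. Induction completes the proof. ∎

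The continuants above are positive, so each is at most the product of its entries. Hence $F\ll\lambda$ on every indecomposable rigid torsion sheaf.

**Lemma 5.2.** Choose $y$ to minimize $X$ in its class modulo $\mathbb Zc$. Then $F\ll\lambda^3$ on $\Sigma(y)$, and $X(y+mc)\ge\lambda^{(m-1)/2}$ for all $m\ge1$.

*Proof.* By minimality and (5.2),
$$0\le\bigl(X(y+c)-X(y)\bigr)\bigl(X(y-c)-X(y)\bigr)=b_{1,y_1}b_{2,y_2}b_{3,y_3}-(s-2)X(y)^2 .$$
So $X(y)\ll\lambda^{3/2}$, and $X(y+c)\le sX(y)\ll\lambda^{5/2}$. Since $X(y+c)\ge X(y)$, the linear recurrence gives $X(y+mc)\ge(s-1)^{m-1}$. Finally, $(s-1)^2\ge s>\lambda$. ∎

The next proof takes logarithms of the mesh relations, as Muller does in finite type [Mu].

**Proposition 5.3.**

(a) In the affine case, $\lambda\ll1$.

(b) In the tubular case, for every $A$ there is a constant $C(A)$ such that $\lambda\le C(A)$ whenever some $a_{i,j}\le A$.

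*Proof.* Take $y$ as in Lemma 5.2. In case (b), take it with $y_i\equiv j+1\pmod{p_i}$, and freeze the variable $S_{i,j}$ at the end of the $i$-th arm of $\Sigma(y)$.

In both cases the mutable part of $\Sigma(y)$ is mutation equivalent to an acyclic quiver of affine type. Fix a mutation sequence, independent of $F$ and $y$, leading to such an acyclic seed. Successive rounds of mutations at sources, and their inverses, give clusters $\mathbf z^{(r)}$ for $r\in\mathbb Z$, with
$$z_v^{(r)}z_v^{(r+1)}=\kappa\prod_{v\to w}z_w^{(r)}\prod_{w\to v}z_w^{(r+1)}+\kappa'.$$
Here $\kappa,\kappa'$ are nonnegative powers of the frozen variable, depending on $v$ and $r$. In case (a) both equal 1.

Let $\zeta_r=(\log F(z^{(r)}_v))_v$. This vector is nonnegative. Since all values are at least 1 and the frozen value is at most $A$, taking logarithms gives
$$\zeta_r=\Phi^r\zeta_0+O_{A,r}(1),$$
where $\Phi$ is the Coxeter transformation of the affine quiver.

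The map $\Phi$ fixes the null root and has finite order modulo it. So $(\Phi^h-1)^2=0$ for some $h\ge1$, and therefore $\Phi^{qh}+\Phi^{-qh}=2$ for all $q\in\mathbb Z$. Write $r=r_0+qh$ with $0\le r_0<h$. Then, coordinatewise,
$$\zeta_r\le\zeta_{r_0+qh}+\zeta_{r_0-qh}=2\Phi^{r_0}\zeta_0+O_{A,r}(1).$$
By Lemma 5.2 and (F1), $\zeta_0=O(\log\lambda)$. Hence
$$\log F(z_v^{(r)})\le K\log\lambda+O_{A,r}(1),\quad\text{with $K$ independent of $r$.}\tag{5.7}$$

An affine quiver has only finitely many rigid regular indecomposable representations. So all but finitely many cluster variables of the affine cluster algebra occur among the $z_v^{(r)}$ [CK]. The presence of a frozen variable does not affect this [CKLP].

The variables attached to the $\mathcal O(y+mc)$ are pairwise distinct. They belong to this affine cluster algebra, since they arise by mutating at the two ends of the double arrow. We can therefore fix $m\ge2K+3$ such that the variable of $\mathcal O(y+mc)$ is some $z_v^{(r)}$. The numbers $m$ and $r$ depend only on the quiver and the frozen vertex. Lemma 5.2 and (5.7) now give
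$$(K+1)\log\lambda\le K\log\lambda+O_A(1),$$
so $\lambda$ is bounded. ∎

**Proof of Theorem 3 in the affine case.** By Lemma 5.2 and Proposition 5.3(a), every frieze has uniformly bounded values on some seed $\Sigma(y)$. Twisting by $y$ is a cluster automorphism that takes $\Sigma(0)$ to $\Sigma(y)$. Only finitely many friezes satisfy a given bound on $\Sigma(0)$. ∎

## 6. Descent and counting in the tubular case

Assume now that $\sum1/p_i=1$. We need one more known result [GL, LM]; see also [BG, §2] and [BKL, §7].

**(C3)** Each indecomposable sheaf has a slope in $\mathbb Q\cup\{\infty\}$, and torsion sheaves have slope $\infty$. The element $\omega$ has order $p$. For $d\in\mathbb Z$, the line bundles indexed by
$$\Omega_d=dx_3+\mathbb Z\omega$$
form the mouth of a tube of rank $p$ and slope $d$. Autoequivalences of the derived category permute the tubes, up to shift. Their action on slopes is a surjection onto $PSL_2(\mathbb Z)$, acting by Möbius transformations.

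These autoequivalences preserve cluster-tilting objects and their quivers. By (C1) they induce a group $G$ of cluster automorphisms.

For a slope $q$, put $\lambda_F(q)=\lambda(F\circ\gamma)$, where $\gamma\in G$ sends $\infty$ to $q$. This does not depend on the choice of $\gamma$. Indeed, it can be computed from the recurrence (5.3) attached to the mouth of any tube of slope $q$ and rank greater than 1.

For a primitive vector $v=(d,r)\in\mathbb Z^2$, put
$$\ell(v)=\ell_F(v)=\log\lambda_F(d/r)>\log2 .$$
Then $\ell(-v)=\ell(v)$ and $\ell_{F\circ\gamma}(v)=\ell_F(\gamma v)$.

**Proposition 6.1.** There is a constant $B\ge1$ with the following property. For every frieze and every basis $(v,v')$ of $\mathbb Z^2$, there is $\theta\in\mathbb R$ such that
$$\Bigl|\,\ell(v'+dv)-|d\,\ell(v)+\theta|\,\Bigr|\le B\qquad\text{for all }d\in\mathbb Z .$$

*Proof.* Using $G$, and replacing $v$ by $-v$ if necessary, we may assume that $v=(1,0)$ and $v'=(0,1)$.

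We first show that there is a constant $\kappa\ge1$, independent of $F$ and $y$, with
$$\tfrac12\le X^+(y-\omega)X^-(y)\le\kappa.\tag{6.1}$$
The lower bound is immediate from (5.6). If all $a_{i,j}\ge3$, then (5.6) and Lemma 5.1 give the upper bound $(4/3)^3$. Otherwise $\lambda\le C(2)$ by Proposition 5.3(b). By Lemma 5.1 there are then only finitely many possibilities for the $a_{i,j}$, and hence for the right side of (5.6). This proves (6.1).

Let $\Pi_d$ and $\Pi_d^\pm$ be the products of $X$ and $X^\pm$ over $\Omega_d$. By (6.1), $\Pi_d^+\Pi_d^-\asymp1$. As $y$ runs through $\Omega_d$, the residue $y_3$ runs through $\mathbb Z/p$. So $\Pi^+_{d+1}=\lambda\Pi_d^+$ by (5.5). Lemma 5.1, applied at slope $d$, gives $\Pi_d\asymp\lambda_F(d)$.

It therefore suffices to prove
$$\Pi_d\asymp\max(\Pi_d^+,\Pi_d^-),$$
since we can then take $\theta=\log\Pi_0^+$. The lower bound for $\Pi_d$ is clear. For the upper bound there are two cases.

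*Case 1: $X(y)<\kappa+1$ for some $y\in\Omega_d$.* Proposition 5.3(b), applied at slope $d$, gives $\Pi_d\ll1$. On the other hand $\max(\Pi_d^+,\Pi_d^-)\gg1$, because $\Pi_d^+\Pi_d^-\asymp1$.

*Case 2: $X\ge\kappa+1$ on $\Omega_d$.* If $X^+(y-\omega)\ge1$, then $X^-(y)\le\kappa$ by (6.1), and so $X^+(y)\ge1$. This implication propagates around the cycle $\Omega_d$. Hence either $X^+\ge1$ and $X^-\le\kappa$ throughout $\Omega_d$, or $X^+<1$ and $X^->\kappa$ throughout $\Omega_d$. In the first case $\Pi_d\le(1+\kappa)^p\Pi_d^+$. In the second, $\Pi_d\le2^p\Pi_d^-$. ∎

Taking $d=0$ shows that $|\theta|$ is within $B$ of $\ell(v')$. So the following hold for every basis $(v,v')$.

* **(D1)** There is an integer $d$ with $|d|\ll\ell(v')$ and $\ell(v'+dv)\le\ell(v)/2+B$.
* **(D2)** In some order, the two numbers $\ell(v'\pm v)$ are within $2B$ of $\ell(v)+\ell(v')$ and of $|\ell(v)-\ell(v')|$.

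Let $e_1,e_2$ be the standard basis, and put $L(F)=\ell(e_1)+\ell(e_2)$. For any height $h$,
$$L(F)\asymp\log 2h(F).\tag{6.2}$$
Indeed, by Lemma 5.1, $\lambda_F(\infty)$ and $\lambda_F(0)$ are bounded by the values of fixed products of cluster variables. Conversely, $X(0)\le\Pi_0\ll\lambda_F(0)$ and $X(c)\le sX(0)$, so $F\ll\lambda_F(\infty)\lambda_F(0)$ on $\Sigma(0)$.

In particular, the set $\mathcal R$ of friezes with $L\le20B$ is finite. For each matrix $M\in SL_2(\mathbb Z)$, fix an element $\gamma_M\in G$ that acts on slopes as $M$.

**Proposition 6.2.** For every frieze $F$ there is a matrix $M\in SL_2(\mathbb Z)$, with entries $O(L(F))$, such that $F\circ\gamma_M\in\mathcal R$.

*Proof.* Start with the basis $\{e_1,e_2\}$. Suppose that the current basis $\{v,v'\}$ satisfies $10B<\ell(v)\le\ell(v')$. Using (D2), replace $v'$ by a vector $v''=v'\pm v$ with
$$\ell(v'')\le\ell(v')-\ell(v)+2B.\tag{6.3}$$
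The sum of the two lengths drops by at least $8B$ at each step. So the process ends at a basis $\{v_0,v_1\}$ with $\ell(v_0)\le10B$.

By (D1), there is $d$ with $|d|\ll\ell(v_1)$ such that both $v_0$ and $v_1+dv_0$ have length at most $10B$. Let $M$ have these two vectors as columns, changing a sign if needed. Then $F\circ\gamma_M\in\mathcal R$.

Let $\|\cdot\|$ be the sum of the absolute values of the coordinates in this final basis. We have $\|v_0\|=1$ and $\|v_1\|\ll\ell(v_1)$. It remains to show that $\|e_1\|,\|e_2\|\ll L(F)$. This bounds the entries of $M^{-1}$, and so those of $M$. If no replacement was made, there is nothing more to prove.

Otherwise, we claim that for a suitable constant $C$, both vectors $w$ of every basis preceding $\{v_0,v_1\}$ satisfy
$$\|w\|\le C\bigl(\ell(w)-2B\bigr).$$
The last such basis is $\{v_1,v_2\}$, where $v_2=v_0\pm v_1$ and $\ell(v_2)\ge\ell(v_1)>10B$. The claim holds for it once $C$ is large enough. It then passes backwards through each earlier step, because (6.3) gives
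$$\|v'\|\le\|v\|+\|v''\|\le C\bigl(\ell(v)+\ell(v'')-4B\bigr)\le C\bigl(\ell(v')-2B\bigr).$$
In particular it holds for $e_1$ and $e_2$. ∎

**Proposition 6.3.** For each frieze $F$ and all large $T$, the orbit $F\circ G$ contains $\gg_F T^2$ friezes with $L\le T$.

*Proof.* Call a basis $(v,v')$ *good* if $\ell(v),\ell(v')\ge10B$ and $\ell(v+v')$ is within $2B$ of $\ell(v)+\ell(v')$.

Good bases exist. By Proposition 6.1, the vectors $e_2+de_1$ and $e_2+(d+1)e_1$ have large length for large $d$. By (D2) they form a good basis after a suitable change of sign. Goodness is symmetric in the two vectors, so after replacing $F$ within its orbit we may assume that $(e_1,e_2)$ is good.

If $(v,v')$ is good, then so is $(v,v+v')$. Indeed, the difference of these two vectors is $v'$, and
$$\ell(v)+\ell(v+v')\ge\ell(v')+18B .$$
So by (D2) it must be their sum whose length is within $2B$ of $\ell(v)+\ell(v+v')$. In the same way, $(v+v',v')$ is good.

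Choose elements of $G$ that act as $\begin{pmatrix}1&1\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\1&1\end{pmatrix}$. Words $w$ in these two letters correspond bijectively to the nonnegative matrices in $SL_2(\mathbb Z)$. By the previous paragraph, the columns of each such matrix form a good basis.

Appending a letter replaces one column by the sum of the two, which is strictly longer than both. So $L(F\circ w)$ strictly increases as letters are appended. Also, the last letter of a nonempty word $w$ can be read off by comparing $\ell_{F\circ w}(e_1)$ with $\ell_{F\circ w}(e_2)$. If $F\circ w=F\circ w'$, we may therefore cancel last letters until one word is empty, and then so is the other. Thus the friezes $F\circ w$ are pairwise distinct.

The function $\ell+2B$ is subadditive on good bases. So $L(F\circ w)$ is $O_F(1)$ times the largest entry of the matrix of $w$. Each coprime pair of positive integers is the sum of the columns of one such matrix. Hence there are $\gg T^2$ matrices with entries at most $T$, and the proposition follows. ∎

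**Proof of Theorems 3, 2(ii) and 1(a).** By Proposition 6.2, every $G$-orbit meets the finite set $\mathcal R$. This proves Theorem 3 in the tubular case. It includes the finiteness statements for $\Delta=4$, that is, for $(k,n)=(3,9),(6,9),(4,8)$.

The group $SL_2(\mathbb Z)$ has $O(T^2)$ elements with entries at most $T$ in absolute value. So Proposition 6.2 and (6.2) show that there are $O((\log H)^2)$ friezes of height at most $H$. By Proposition 6.3 and (6.2), each orbit contains $\gg(\log H)^2$ of them.

The unitary friezes form a nonempty union of orbits. By Lemma 3.2, so do the non-unitary $(k,n)$-friezes. Both counts therefore have order $(\log H)^2$. This proves Theorem 2(ii), and the case $(k,n)=(3,9)$ gives Theorem 1(a). ∎
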